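\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pI}{\mathcal{P}_1}
\newcommand{\pII}{\mathcal{P}_2}
\newcommand{\cyc}{\mathcal{C}}
\newcommand{\AEf}{\mathit{AE}_f}
\newcommand{\AEsup}{\overline{\mathit{AE}}}
\newcommand{\AEinf}{\underline{\mathit{AE}}}
\newcommand{\PTIME}{\textsf{P}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}

\title{Average-energy games with nonlinear costs: a dichotomy}
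\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an average-energy game, one player minimizes and the other maximizes the long-run average of the accumulated weight. Bouyer, Markey, Randour, Larsen and Laursen proved that these games are memoryless determined and lie in $\NP\cap\coNP$. We determine how far their theorem extends when an energy level $c$ is charged a cost $f(c)$ in place of~$c$.

Memoryless strategies suffice if and only if $f$ is monotone. In that case the game reduces to logarithmically many energy games of linear size, so recent mean-payoff algorithms solve it in polynomial time. In particular, the average debit-sum games of Chatterjee and Prabhu are memoryless determined and solvable in strongly polynomial time. For piecewise polynomial~$f$ we obtain a complete dichotomy. If all values of $f$ lie between its limits at $-\infty$ and $+\infty$, then the problem is in \PTIME{} and bounded memory suffices. Otherwise it is \EXPSPACE-complete and no memory bound suffices.
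\end{abstract}

\section{Introduction}

\paragraph{Quantitative games.}
Two players move a token forever along the edges of a finite weighted graph. The sum of the weights seen so far, called the \emph{energy level}, models the stock of a resource. Player~1 is a controller for this resource and player~2 is its environment. Mean-payoff games~\cite{EM79,ZP96} measure the drift of the level, and energy games~\cite{BFLMS08,BCDGR11} ask to keep it on one side of a bound. Both are memoryless determined. Both are now also known to be solvable in polynomial time, by a recent algorithm of OpenAI; Comin~\cite{Com26} gives a self-contained proof.

\paragraph{Average-energy games.}
The \emph{average-energy} of a play is the long-run average of its energy levels. The main theorem of Bouyer et al.~\cite{BMRLL15} states that games with this payoff are memoryless determined, belong to $\NP\cap\coNP$, and are at least as hard as mean-payoff games. Boros et al.~\cite{BEGM17} reduce them to discounted games, which Lu, Xiao and Fang~\cite{LXF26} have just solved in strongly polynomial time. Together, these two papers give a strongly polynomial algorithm for average-energy games.

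All of this concerns a cost that is linear in the level. We study the long-run average of $f(c_0),f(c_1),\dots$, where $c_0,c_1,\dots$ are the successive levels and $f\colon\Z\to\Z$ is a \emph{cost function}. The choice $f(c)=\max(0,-c)$ gives the \emph{average debit-sum level} of Chatterjee and Prabhu~\cite{CP13}, who solved the corresponding games in pseudo-polynomial time. Their complexity and memory requirements are recorded as open in~\cite{BMRLL15}.

\paragraph{Motivating example.}
Average-energy was proposed in~\cite{BMRLL15} as a measure of wear in the oil accumulator of Cassez et al.~\cite{CJLRR09}. Wear need not be proportional to pressure. It may begin only above some level, or grow like a power of the level. The designer may also care about the fraction of time spent above a safe level, or about the mean distance to a set point. Each of these specifications is a cost function. Our results show that the first three are tractable, while the last is \EXPSPACE-complete.

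\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Cost function & Example & Complexity & Memory\\
\midrule
identity & $c$ & strongly polynomial \cite{BEGM17,LXF26} & memoryless \cite{BMRLL15}\\
\midrule
monotone, piecewise affine & $\max(0,-c)$ & strongly polynomial & memoryless\\
monotone & $\max(0,c)^2$ & in \PTIME & memoryless\\
not monotone, no overshoot & $c^3-9c$ & in \PTIME & needed, bounded\\
overshoot & $|c|$, $c^2$ & \EXPSPACE-complete & unbounded\\
\bottomrule
\end{tabular}
\caption{Two-player games in which the payoff is the long-run average of $f(c)$. The rows below the middle rule are proved here. In the third row $f$ is any monotone function computable in polynomial time. In the last two it is piecewise polynomial.}
\label{tab:results}
\end{table}

\paragraph{Contributions.}
Table~\ref{tab:results} gives an overview.

A) For every monotone $f$, both players have memoryless optimal strategies (Thm.~\ref{thm:memoryless} and Cor.~\ref{cor:optimal}). For every other $f$, each player needs memory in some game (Prop.~\ref{prop:converse}). This is therefore the exact range of memoryless determinacy.

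B) For monotone $f$, a game with $n$ states and weights bounded by $W$ reduces to $\lceil\log_2(nW)\rceil+5$ energy games of linear size (Thm.~\ref{thm:reduction}). The reduction uses $f$ only by evaluating it, and needs neither convexity nor a bound on its slope. Values and optimal strategies can thus be computed in polynomial time, and in strongly polynomial time when $f$ is piecewise affine (Cor.~\ref{cor:values}). With~A), this answers both questions about average debit-sum games.

C) We classify all piecewise polynomial costs. Say that $f$ \emph{overshoots} if one of its values is strictly below both $f(-\infty)$ and $f(+\infty)$, or strictly above both. Without overshoot, the problem is in \PTIME{} and the memory needed is bounded by a constant depending only on~$f$ (Thm.~\ref{thm:tame}). With overshoot, it is \EXPSPACE-complete and the memory needed is unbounded (Thm.~\ref{thm:overshoot}). For instance, a non-constant polynomial cost is tractable exactly when its degree is odd.

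The polynomial running times use the mean-payoff algorithm of~\cite{Com26} as a black box. The other results are independent of it. We do not classify the complexity of non-monotone costs that are not piecewise polynomial.

\paragraph{Related work.}
The linear payoff is due to Thuijsman and Vrieze~\cite{TV87}. They characterize its value by a second mean-payoff condition on the moves that are optimal for a first equation~\cite{TV98}, and Lem.~\ref{lem:tight} is a nonlinear analogue of this. The proofs of memoryless determinacy in~\cite{BMRLL15,BEGM17} produce strategies that are optimal from all states at once. Such strategies need not exist for nonlinear costs (Sect.~\ref{sec:memoryless}), so these proofs do not carry over.

Storing the level in the state to obtain a mean-payoff game is used in~\cite{CP13,BMRLL15}, and Lem.~\ref{lem:window} is a form of that construction. To avoid its exponential size we refine a grid, in the spirit of proximity scaling in convex optimization~\cite{HS90}. We also encode a lexicographic order with a large multiplier, as in~\cite{BCHJ09}. The algorithm of~\cite{LXF26} for discounted games likewise halves an error bound in each round by solving an undiscounted problem. Our reduction is close to theirs when $f$ is the identity, and we claim no new polynomial bound for that case.

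Bouyer, Hofman, Markey, Randour and Zimmermann~\cite{BHMRZ17} study average-energy under a lower bound on the level. They prove \EXPSPACE-hardness from Hunter's one-counter games~\cite{Hun15}, and obtain a doubly exponential algorithm by analysing returns to low levels. Sect.~\ref{sec:overshoot} builds on both ideas.

\section{Preliminaries}

\paragraph{Graph games.}
A \emph{game} $G=(S_1,S_2,E,w)$ has a finite set of states $S=S_1\uplus S_2$, edges $E\subseteq S\times S$ and weights $w\colon E\to\Z$. Every state has a successor, and player $\mathcal P_i$ chooses the next edge at the states of~$S_i$. We write $n=|S|$ and $m=|E|$, and let $W\ge1$ bound the absolute values of the weights. Numbers are encoded in binary.

A \emph{play} is an infinite path. The weight $w(\rho)$ of a finite path $\rho$ is the sum of the weights of its edges. The \emph{cycle decomposition} of a path scans it and removes each simple cycle as soon as it closes. At every moment, what remains is a simple path.

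\paragraph{Payoffs of plays.}
A \emph{configuration} is a pair $(s,c)\in S\times\Z$. A play $s_0s_1\dots$ from $(s_0,c_0)$ visits the configurations $(s_i,c_i)$, where $c_{i+1}=c_i+w(s_i,s_{i+1})$. For a cost function $f\colon\Z\to\Z$, its payoffs are
\[
\AEsup_f=\limsup_{k\to\infty}\frac1k\sum_{i<k}f(c_i)
\qquad\text{and}\qquad
\AEinf_f=\liminf_{k\to\infty}\frac1k\sum_{i<k}f(c_i).
\]
For $f(c)=c$ and $c_0=0$, these are the payoffs of~\cite{BMRLL15}. They are \emph{prefix independent}: deleting finitely many configurations from the start of the sequence does not change them. Negating all weights and levels replaces $f$ by $c\mapsto f(-c)$. We call this \emph{reflection}.

\paragraph{Strategies.}
A strategy selects an edge after each finite path that ends in a state of its owner. It has \emph{memory $k$} if its choice depends only on the current state and on the state of a $k$-state automaton reading the edges played. It is \emph{memoryless} if $k=1$, so a memoryless strategy does not know the current level. For a memoryless strategy $\sigma$, the graph $G_\sigma$ keeps only the edges chosen by $\sigma$ at the states of its owner, and all edges elsewhere.

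\paragraph{Objectives.}
Fix a threshold $t\in\Q$. We say that $\pI$ \emph{wins} from a configuration if he can ensure $\AEsup_f\le t$, and that $\pII$ \emph{wins} if he can ensure $\AEinf_f>t$. In all cases considered below, we prove that one of the two holds. The choice between $\limsup$ and $\liminf$ is therefore immaterial. If $t=t_1/t_2$ with $t_2>0$, then replacing $f$ by $t_2f-t_1$ makes the threshold~$0$. Costs named $g$ always come with threshold~$0$.

\paragraph{Decision problem.}
Each fixed cost function $f$ defines a problem.

\begin{problem}[$\AEf$]
The input is a game $G$, a state $s$ and a threshold $t\in\Q$. Does $\pI$ win from $(s,0)$?
\end{problem}

We call $f$ \emph{piecewise polynomial} if it agrees with a polynomial on some half-line $c\le -R$, and with a polynomial on some half-line $c\ge R$. It is \emph{piecewise affine} if both polynomials have degree at most one. A piecewise polynomial or monotone cost has limits $f(-\infty),f(+\infty)\in\Z\cup\{\pm\infty\}$.

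\paragraph{Mean-payoff and energy games.}
In a mean-payoff game, $\pI$ minimizes the long-run average weight.

\begin{fact}\label{fact:mp}
Both players of a mean-payoff game have memoryless strategies that are optimal from all states~\cite{EM79,ZP96}. Values and optimal strategies can be computed in polynomial time~\cite[Thm.~1]{Com26}.
\end{fact}

Thus, from a state of value at most $0$, $\pI$ has a memoryless strategy under which every reachable cycle has weight at most~$0$. From any other state, $\pII$ has one under which every reachable cycle has positive weight.

The \emph{energy value} $\eta(s)$ is the least $b\in\N$ such that $\pI$ can keep the weight of every prefix of the play from $s$ at most~$b$, or $\infty$ if there is none. It is the minimal initial credit in the usual energy game with weights~$-w$. It is finite exactly when the mean-payoff value is at most~$0$, and it is then at most $(n-1)W$. Choosing edges with $w(s,s')+\eta(s')\le\eta(s)$ gives a memoryless strategy that attains all finite energy values~\cite{BFLMS08,BCDGR11}.

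To \emph{solve an energy game} is to compute~$\eta$. This takes polynomial time by Fact~\ref{fact:mp} and binary search. Indeed, $\eta(s)\le b$ holds if and only if $s$ has mean-payoff value at most~$0$ once $\pII$ is allowed, after every move, to jump back to $s$ with weight~$-b$.

\paragraph{Two basic reductions.}
Once the winner is known outside a finite set of configurations, what is left is a mean-payoff game.

\begin{lemma}[Finite windows]\label{lem:window}
Let $g$ be a cost function and $Q$ a finite set of configurations. Suppose that every successor of $Q$ outside $Q$ is won by one of the players. Form a mean-payoff game on $Q$ in which the moves from $(s,c)$ have weight $g(c)$. Redirect each move leaving $Q$ to a sink, whose loop has weight $0$ if $\pI$ wins from the original target and weight $1$ otherwise. Then $\pI$ wins from the configurations of $Q$ with mean-payoff value at most $0$, and $\pII$ wins from the others.
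\end{lemma}

\begin{proof}
The player concerned follows an optimal strategy of the finite game. If the play stays in $Q$, its payoff is its mean-payoff in that game. If it leaves $Q$, it enters a configuration that he wins. He then switches strategy, and wins by prefix independence.
\end{proof}

Let $S^-$, $S^0$ and $S^+$ be the sets of states of $G$ with negative, zero and positive mean-payoff value. A game is \emph{balanced} if $S=S^0$. In a balanced game, $\pI$ can keep the weight of every prefix at most $(n-1)W$, and $\pII$ can keep it at least $-(n-1)W$.

\begin{lemma}[Balanced games]\label{lem:balanced}
Let $g(c)\le0$ for all small enough $c$, and $g(c)\ge1$ for all large enough~$c$. A memoryless strategy of $\pI$ wins from all of $S^-\times\Z$, and one of $\pII$ wins from all of $S^+\times\Z$. The restriction of $G$ to $S^0$ is balanced, and its winning strategies win in $G$ when extended by these two. The partition and the two strategies are obtained by solving two energy games.
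\end{lemma}

\begin{proof}
A simple cycle is negative for $w$ exactly when it is non-positive for $nw+1$. So the energy game with weights $nw+1$ gives $S^-$, together with a memoryless strategy that stays in $S^-$ and drives the level to~$-\infty$. The set $S^+$ is treated symmetrically. Optimal mean-payoff strategies do not leave $S^0$ by their own moves, so the restriction is a balanced game. Finally, $\pII$ can leave $S^0$ only towards $S^-$, and $\pI$ only towards~$S^+$.
\end{proof}

\section{Average-Energy with Monotone Costs}

By reflection, we may assume that $f$ is nondecreasing. If $f\le t$ everywhere or $f>t$ everywhere, then all strategies of one player win, since $f$ is integer-valued. Otherwise there is a \emph{crossing point} $\theta$ with $f(\theta)\le t<f(\theta+1)$. Shifting all levels by $\theta$, we replace $f$ by $g(c)=t_2f(c+\theta)-t_1$. This cost is \emph{normalized}: it is nondecreasing and $g(0)\le0<g(1)$. By Lem.~\ref{lem:balanced}, we may also assume that $G$ is balanced. We make both assumptions in the lemmas of this section.

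\subsection{Memoryless determinacy}\label{sec:memoryless}

\paragraph{Illustration.}
Let $f(c)=\max(0,c)$. Suppose that at a state $s$, $\pI$ chooses between a loop of weight $0$ and a cycle with weights $1,-5,4$. From level $0$, repeating the loop costs $0$ and repeating the cycle costs $1/3$. From level $4$, the loop costs $4$ and the cycle costs $3$. If two initial states lead to $s$ with weights $0$ and $4$, then no memoryless strategy is optimal from both. We therefore fix the threshold first. The winner will then always play as if the level were the worst one from which he still wins.

\begin{lemma}[Critical levels]\label{lem:critical}
There is a map $x\colon S\to\Z$ with $|x(s)|<nW$ such that $\pI$ wins from $(s,c)$ if $c\le x(s)$, and $\pII$ wins otherwise. It satisfies
\begin{equation}\label{eq:bellman}
x(s)=\max_{(s,s')\in E}\bigl(x(s')-w(s,s')\bigr)\ \text{ on }S_1,
\qquad
x(s)=\min_{(s,s')\in E}\bigl(x(s')-w(s,s')\bigr)\ \text{ on }S_2 .
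\end{equation}
\end{lemma}

\begin{proof}
If $c\le-(n-1)W$, then $\pI$ wins by keeping all levels at most~$0$. If $c>(n-1)W$, then $\pII$ wins by keeping them at least~$1$. By Lem.~\ref{lem:window}, each remaining configuration is won by one of the players. Since $g$ is nondecreasing, $\pI$ still wins if the initial level is lowered. This defines~$x$.

By prefix independence, $\pI$ wins from one of his own configurations exactly when he wins from some successor. He wins from a configuration of $\pII$ exactly when he wins from all successors. This gives~\eqref{eq:bellman}.
\end{proof}

Call an edge \emph{tight} if $x(s)+w(s,s')=x(s')$. By~\eqref{eq:bellman}, every state has a tight outgoing edge. We define two mean-payoff games on the tight edges. The edges leaving $s$ have weight $g(x(s))$ in $T_1$, and weight $g(x(s)+1)$ in~$T_2$.

\begin{lemma}\label{lem:tight}
Every state has value at most $0$ in $T_1$, and positive value in $T_2$.
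\end{lemma}

\begin{proof}
Let $\pI$ follow a winning strategy from $(s,x(s))$, and let $\pII$ use only tight edges. As long as the play is tight, $c_i=x(s_i)$. By~\eqref{eq:bellman}, a non-tight move of $\pI$ would lead to some $(s',c')$ with $c'>x(s')$, from which $\pII$ wins. So the strategy makes no such move. It is therefore a strategy in $T_1$, and it ensures mean-payoff at most $0$ there. The argument for $T_2$ is symmetric, starting from $(s,x(s)+1)$.
\end{proof}

The next lemma recognizes winning strategies from their simple cycles and simple paths. We use it again in the algorithm.

\begin{lemma}\label{lem:certificate}
Let $b\colon S\to\Z$, and let $\sigma$ be a memoryless strategy of $\pI$. Suppose that
\begin{enumerate}
\item[(a)] every simple cycle $\cyc$ of $G_\sigma$ has either $w(\cyc)<0$, or $w(\cyc)=0$ and $\sum_{s'\in\cyc}g(b(s'))\le0$;
\item[(b)] $c+w(\rho)\le b(s')$ for every simple path $\rho$ of $G_\sigma$ from $s$ to any state $s'$.
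\end{enumerate}
Then $\sigma$ wins from $(s,c)$. The same holds for a memoryless strategy of $\pII$, with the three inequalities replaced by $w(\cyc)>0$, $\sum_{s'\in\cyc}g(b(s'))\ge1$ and $c+w(\rho)\ge b(s')$.
\end{lemma}

\begin{proof}
Take the cycle decomposition of a play from $(s,c)$ consistent with~$\sigma$. No cycle is positive, so (b) gives $c_i\le b(s_i)$ for all~$i$. If infinitely many removed cycles are negative, then $c_i\to-\infty$, so eventually $g(c_i)\le0$. Otherwise, all but finitely many removed cycles have a non-positive sum of $g\circ b$. Then the sums $\sum_{i<k}g(c_i)\le\sum_{i<k}g(b(s_i))$ are bounded above. In both cases $\AEsup_g\le0$.

For $\pII$, the first case gives $g(c_i)\ge1$ eventually. The second gives $\sum_{i<k}g(c_i)\ge k/n-O(1)$, because a simple cycle has at most $n$ edges. In both cases $\AEinf_g>0$.
\end{proof}

\begin{theorem}\label{thm:memoryless}
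Let $f$ be monotone and $t\in\Q$. Every game has memoryless strategies $\sigma$ of $\pI$ and $\tau$ of $\pII$ such that, from each configuration, one of the two is winning.
\end{theorem}

\begin{proof}
We may assume that the cost is normalized and the game is balanced. Let $\sigma$ be an optimal memoryless strategy of $\pI$ in~$T_1$. Its edges are tight, so~\eqref{eq:bellman} gives
\begin{equation}\label{eq:slack}
x(s)+w(s,s')\le x(s')\qquad\text{for every edge $(s,s')$ of }G_\sigma .
\end{equation}
Summing along a cycle of $G_\sigma$ shows that its weight is at most $0$, with equality only if all its edges are tight. In that case its weight in $T_1$ is at most $0$, by Lem.~\ref{lem:tight}. So condition~(a) of Lem.~\ref{lem:certificate} holds with $b=x$. Summing~\eqref{eq:slack} along a path gives condition~(b) whenever $c\le x(s)$. Hence $\sigma$ wins from all these configurations.

Symmetrically, let $\tau$ be an optimal memoryless strategy of $\pII$ in $T_2$, and take $b=x+1$. Then $\tau$ wins whenever $c\ge x(s)+1$.
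\end{proof}

For a game that is not balanced, we set $x=+\infty$ on $S^-$ and $x=-\infty$ on~$S^+$. It is still true that $\sigma$ wins when $c\le x(s)$, and that $\tau$ wins otherwise.

\paragraph{Game values.}
The \emph{value} of a configuration is the infimum of the thresholds for which $\pI$ wins from it. A strategy is \emph{optimal} from that configuration if it guarantees the value.

\begin{corollary}\label{cor:optimal}
Let $f$ be monotone. From each configuration, both players have memoryless optimal strategies. The value is infinite or is a fraction with denominator at most~$n$.
\end{corollary}

\begin{proof}
Let $v$ be the value. There are finitely many memoryless strategies. So one of them wins for $\pI$ at all thresholds above $v$, and one wins for $\pII$ at all thresholds below~$v$. Their common outcome has payoff $v$. It is a \emph{lasso}: a simple path followed by a simple cycle repeated forever. If the cycle has weight $0$, then $v$ is an average of at most $n$ integers. Otherwise $v$ is $f(-\infty)$ or $f(+\infty)$.
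\end{proof}

\paragraph{Memory requirements.}
Monotonicity cannot be weakened.

\begin{proposition}\label{prop:converse}
If $f\colon\Z\to\Z$ is not monotone, then for each player there is an instance of $\AEf$ that he wins, but not with a memoryless strategy.
\end{proposition}

\begin{proof}
There are $i<j<k$ such that $f(j)$ is strictly above both $f(i)$ and $f(k)$, or strictly below both. Hence some integer $t$ is crossed in both directions: there are $a,a'$ with $f(a)\le t<f(a+1)$ and $f(a'+1)\le t<f(a')$. Let one player choose between two paths, of weights $a$ and $a'$, to a common state. There the other player chooses between two paths, of weights $0$ and $1$, to a sink with a loop of weight~$0$. The player who moves second wins. Whichever player he is, he must answer $a$ and $a'$ differently.
\end{proof}

\subsection{Reduction to energy games}

The proof of Lem.~\ref{lem:critical} computes $x$ in a mean-payoff game of exponential size. We now replace it by a short sequence of small games.

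\paragraph{The reduction.}
Suppose that for each state $s$ we know a set $B(s)$ of two integers, called \emph{ceilings}, such that
\begin{equation}\label{eq:ceiling}
\text{some }b\in B(s)\text{ satisfies }b\ge x(s)\text{ and }g(b)=g(x(s)).
\end{equation}
We build an energy game $H$ in which $\pI$ announces a ceiling $b$ at every visit to $s$ and pays $g(b)$. His opponent may then stop the game to check that the level is at most~$b$.

Let $U$ be the largest ceiling, let $F\ge1$ bound $|g(b)|$ over all ceilings, and put $K=2nF+1$. For each $s\in S$, the game $H$ has a state $s$ of $\pI$, states $(s,b)$ of $\pII$ for $b\in B(s)$, and a state $\bar s$ that belongs to the owner of $s$ in~$G$. It also has a sink $\bot$ with a loop of weight~$0$. The other edges are
\[
s\xrightarrow{\ 0\ }(s,b),\qquad
(s,b)\xrightarrow{\ K(U-b)\ }\bot,\qquad
(s,b)\xrightarrow{\ g(b)\ }\bar s,\qquad
\bar s\xrightarrow{\ Kw(s,s')\ }s'\quad\text{for }(s,s')\in E .
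\]

\begin{lemma}\label{lem:gadget}
Assume~\eqref{eq:ceiling}. Then every $s\in S$ has a finite energy value $\eta(s)$ in $H$, and
\[
x(s)=U-\left\lceil\frac{\eta(s)-nF}{K}\right\rceil .
\]
\end{lemma}

\begin{proof}
A memoryless strategy of $\pI$ in $H$ is a pair $(\sigma,b)$, where $\sigma$ is a memoryless strategy in $G$ and $b(s)\in B(s)$ for all~$s$. Apart from the loop at $\bot$, the simple cycles consistent with it correspond to the simple cycles $\cyc$ of~$G_\sigma$. Their weights are
\[
Kw(\cyc)+\sum_{s'\in\cyc}g(b(s')).
\]
The sum has absolute value at most $nF<K$. So all these cycles are non-positive exactly when $(\sigma,b)$ satisfies condition~(a) of Lem.~\ref{lem:certificate}. Write $z(s)$ for the right-hand side of the claimed identity.

We first show that $\eta(s)$ is finite and $z(s)\ge x(s)$. Take $\sigma$ from the proof of Thm.~\ref{thm:memoryless}, and take each $b(s)$ as in~\eqref{eq:ceiling}. Condition~(a) holds because $g\circ b=g\circ x$. Hence the largest weight of a path from $s$ consistent with $(\sigma,b)$ is attained on a simple path of~$H$. Such a path follows a simple path $\rho$ of $G_\sigma$ from $s$ to some~$s'$. It contains at most $n$ edges of weight $g(\cdot)$, and it may end with the edge from $(s',b(s'))$ to~$\bot$. By~\eqref{eq:slack} and $x(s')\le b(s')\le U$, its weight is at most
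\[
Kw(\rho)+nF+K(U-b(s'))\le K(U-x(s))+nF .
\]
This bounds $\eta(s)$ and gives $z(s)\ge x(s)$.

For the converse, let $(\sigma,b)$ attain the energy values of~$H$. These are finite on $S$, so no consistent cycle is positive, and condition~(a) holds. Let $\rho$ be a simple path of $G_\sigma$ from $s$ to~$s'$. In $H$, the opponent can follow $\rho$ and then move to~$\bot$. Therefore
\[
\eta(s)\ge Kw(\rho)-nF+K(U-b(s')).
\]
Since $2nF<K$, this implies $\lceil(\eta(s)-nF)/K\rceil\ge w(\rho)+U-b(s')$, that is, $z(s)+w(\rho)\le b(s')$. By Lem.~\ref{lem:certificate}, $\pI$ wins from $(s,z(s))$. Hence $z(s)\le x(s)$.
\end{proof}

\paragraph{Finding the ceilings.}
For a power of two $\delta$, put $g_\delta(c)=g(\delta\lceil c/\delta\rceil)$. This cost is normalized, and $g_1=g$. Let $x_\delta$ be its critical levels. Although $g_\delta$ and $g_{2\delta}$ may have very different values, a shift of the level compares them.

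\begin{lemma}\label{lem:proximity}
For every state $s$, we have $x_{2\delta}(s)\le x_\delta(s)\le x_{2\delta}(s)+\delta$.
\end{lemma}

\begin{proof}
For all $c$ we have $\delta\lceil c/\delta\rceil\le2\delta\lceil c/(2\delta)\rceil\le\delta\lceil c/\delta\rceil+\delta$, and hence $g_\delta(c)\le g_{2\delta}(c)\le g_\delta(c+\delta)$. By the first inequality, a strategy of $\pI$ that wins for $g_{2\delta}$ from $(s,c)$ also wins for $g_\delta$ from $(s,c)$. By the second, one that wins for $g_\delta$ from $(s,c+\delta)$ wins for $g_{2\delta}$ from $(s,c)$.
\end{proof}

\begin{theorem}\label{thm:reduction}
Let $G$ be any game and $g$ a normalized cost. The critical levels and the strategies of Thm.~\ref{thm:memoryless} can be computed by solving $\lceil\log_2(nW)\rceil+5$ energy games. Each has at most $4n+1$ states and $m+6n+1$ edges, and has weights of magnitude $O(n^2WF)$, where $F=\max_{|c|\le3nW}|g(c)|$. The remaining work per energy game is $O(m)$ arithmetic operations and $O(n)$ evaluations of~$g$.
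\end{theorem}

\begin{proof}
Two energy games reduce $G$ to a balanced game (Lem.~\ref{lem:balanced}). Put $k=\lceil\log_2(nW)\rceil$. For $\delta=2^k,2^{k-1},\dots,1$ in turn, we compute $x_\delta$ by applying Lem.~\ref{lem:gadget} to~$g_\delta$. Condition~\eqref{eq:ceiling} holds as soon as $B(s)$ contains $\delta\lceil x_\delta(s)/\delta\rceil$.

For $\delta=2^k$ we have $|x_\delta(s)|<\delta$, so we take $B(s)=\{0,\delta\}$. For smaller $\delta$, Lem.~\ref{lem:proximity} allows us to take $B(s)=\{b,b+\delta\}$ with $b=\delta\lceil x_{2\delta}(s)/\delta\rceil$. All ceilings are multiples of $\delta$ in $[-3nW,3nW]$, which gives the bound on the weights. After $k+1$ rounds we know $x=x_1$.

Two more energy games give the strategies. The first is~$T_1$. The second is $T_2$ with the players exchanged and each weight $a$ replaced by $1-na$. They yield memoryless strategies under which all cycles are non-positive in $T_1$, respectively positive in~$T_2$. This is all that the proof of Thm.~\ref{thm:memoryless} uses.
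\end{proof}

\subsection{Computing values}

We use the following theorem of Frank and Tardos~\cite{FT87}. Given $u\in\Q^d$ and $N\in\N$, one can compute $\tilde u\in\Z^d$ such that $a\cdot u$ and $a\cdot\tilde u$ have the same sign for all $a\in\Z^d$ with $\|a\|_1<N$. The length of $\tilde u$ and the number of arithmetic operations are polynomial in $d$ and $\log N$, and intermediate numbers have polynomial length.

\begin{corollary}\label{cor:values}
Let $f$ be monotone and computable in polynomial time. Then the value of $(s,0)$ and memoryless optimal strategies from it can be computed in polynomial time. If $f$ is piecewise affine, they can be computed in strongly polynomial time. In particular, this holds for average debit-sum games.
\end{corollary}

\begin{proof}
Assume that $f$ is nondecreasing. If $s\in S^-$ or $s\in S^+$, the value is $f(-\infty)$ or $f(+\infty)$ respectively, and mean-payoff strategies are optimal. Let $s\in S^0$. Each player can bound the level on his side, so the value $v$ lies in $[f(-nW),f(nW)]$.

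We find the least integer $j$ with $v\le j/n^2$ by binary search. Every threshold that needs testing has a crossing point in $[-nW,nW)$, which a second binary search locates. Thm.~\ref{thm:reduction} then performs the test. We obtain a memoryless strategy of $\pI$ that ensures a payoff of at most $j/n^2$, and one of $\pII$ that ensures more than $(j-1)/n^2$. At the two ends of the range, the strategies that bound the level serve this purpose.

Fixing either strategy leaves a one-player game. By Cor.~\ref{cor:optimal}, its value is a fraction with denominator at most $n$, and it lies in $((j-1)/n^2,\,j/n^2]$. This interval contains only one such fraction, namely~$v$. So both strategies are optimal, and $v$ is the payoff of their common outcome.

Now let $f$ be piecewise affine, and extend it to the reals by linear interpolation. The extension has finitely many pieces, with integer breakpoints, slopes and intercepts. Consider the lassos from $(s,0)$. The sign of the weight of a cycle, the piece containing each level, and then the order of any two payoffs are all determined by signs of integer combinations of the vector $(w,1)$ with $\ell_1$-norm $O(n^3)$. The Frank--Tardos theorem gives a vector $(\tilde w,\lambda)$ of length polynomial in $m$ that preserves these signs; in particular $\lambda\ge1$.

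The game with weights $\tilde w$ and the nondecreasing integer cost $c\mapsto\lambda f(c/\lambda)$ orders the lassos in the same way. By Cor.~\ref{cor:optimal}, best responses to memoryless strategies can be taken memoryless. So the two games have the same memoryless optimal strategies from $(s,0)$. We solve the new game as above, in time polynomial in $m$, and evaluate the resulting lasso with the original weights.
\end{proof}

For the identity cost, no search over thresholds is needed. Multiply the weights by $n^2$ and apply Thm.~\ref{thm:reduction} with $g(c)=c$. For $s\in S^0$, the guarantees of both strategies in the original game lie in $(-(x(s)+1)/n^2,\,-x(s)/n^2]$, so both are optimal as above. Hence $O(\log(nW))$ energy games of linear size give all average-energy values. This is a converse to the reduction from mean-payoff games in~\cite{BMRLL15}.

\section{Average-Energy without Overshoot}

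From now on, $f$ is a fixed piecewise polynomial cost. In this section it does not overshoot. By reflection, we assume $f(-\infty)\le f(+\infty)$, so that $f(-\infty)\le f(c)\le f(+\infty)$ for all~$c$. Such a cost can violate monotonicity only over a bounded distance.

\begin{lemma}\label{lem:distance}
There is an integer $D\ge1$ such that $f(a)\le f(b)$ whenever $b-a\ge D$.
\end{lemma}

\begin{proof}
Choose $R$ such that $f$ is monotone on $(-\infty,-R]$ and on $[R,\infty)$. Its values lie between its limits, so it is nondecreasing on both half-lines. Hence it attains a minimum $\mu\ge f(-\infty)$ on $[-R,\infty)$. Towards $-\infty$, the function $f$ is eventually constant or tends to~$-\infty$. Thus $f(a)\le\mu$ for all small enough $a$, and then $f(a)\le f(b)$ for every $b\ge a$. Symmetrically, if $b$ is large enough, then $f(a)\le f(b)$ for every $a\le b$. When $b-a$ is large enough, one of these two cases applies.
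\end{proof}

\paragraph{The reduction.}
We first solve the game for a monotone cost that approximates~$f$. This leaves only $D$ undecided levels per state.

\begin{theorem}\label{thm:tame}
Let $f$ be piecewise polynomial without overshoot. Then $\AEf$ is in \PTIME, and it is \PTIME-complete unless $f$ is constant. One of the players wins with memory at most $D+1$, where $D$ depends only on~$f$.
\end{theorem}

\begin{proof}
The cases $t<f(-\infty)$ and $t\ge f(+\infty)$ are trivial. Otherwise, put $h(c)=\max_{a\le c}f(a)$. By Lem.~\ref{lem:distance}, this maximum is attained for some $a\in(c-D,c]$, and
\[
h(c-D)\le f(c)\le h(c).
\]
So $h$ is nondecreasing, is computable in polynomial time, and has the same limits as~$f$. A non-constant polynomial grows at least linearly. Hence the crossing point of $h$ for $t$ has magnitude $O(|t|+1)$, and binary search finds it.

Apply Thm.~\ref{thm:reduction} to $h$ and shift the levels back. We obtain $y\colon S\to\Z\cup\{\pm\infty\}$ and memoryless strategies $\sigma,\tau$ such that, for the cost $h$, $\sigma$ wins when $c\le y(s)$ and $\tau$ wins when $c>y(s)$. By the displayed inequalities, for the cost $f$, $\sigma$ wins when $c\le y(s)$ and $\tau$ wins when $c>y(s)+D$. The remaining set
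\[
Q=\{(s,c)\mid y(s)<c\le y(s)+D\}
\]
has at most $nD$ elements. Lem.~\ref{lem:window} and Fact~\ref{fact:mp} decide it in polynomial time.

While the play is in $Q$, the winner stores $c-y(s)\in\{1,\dots,D\}$ and follows his memoryless strategy in the finite game. One more memory state records that the play has left $Q$, after which he follows $\sigma$ or~$\tau$.

For hardness, choose $a,b$ with $f(a)<f(b)$ and set $t=f(a)$. View a monotone Boolean circuit as a game with zero weights, in which $\pI$ owns the disjunctions. True inputs lead to a zero-loop sink with weight $a$, and false inputs lead to it with weight~$b$. Then $\pI$ wins exactly when the circuit evaluates to true.
\end{proof}

\section{Average-Energy with Overshoot}\label{sec:overshoot}

We use two results on one-counter games.

\begin{fact}[Hunter~\cite{Hun15}]\label{fact:hunter}
Consider a game with binary weights and a set $T$ of states belonging to one player, called Eve. It is \EXPSPACE-hard to decide whether Eve can force a visit to $T\times\{0\}$ from $(s,0)$. Here the level ranges over $\Z$ and moves are unguarded.
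\end{fact}

\begin{fact}[Serre~\cite{Ser06}]\label{fact:serre}
Consider a game with finitely many control states and one non-negative counter, with updates in $\{-1,0,1\}$ and zero tests. For parity objectives on control states, and in particular for safety objectives, the winner can be decided in \PSPACE.
\end{fact}

\subsection{Complexity and memory lower bounds}

An overshoot lets one player test whether the level is exactly zero.

\begin{lemma}\label{lem:hard}
If $f$ overshoots, then $\AEf$ is \EXPSPACE-hard, and the memory needed to win is not bounded over all instances.
\end{lemma}

\begin{proof}
Suppose first that $f(a)$ is below both limits. Put $t=f(a)$, and choose $R\ge1$ such that $f(c)\ge t+1$ whenever $|c-a|\ge R$. Take an instance of Fact~\ref{fact:hunter}, and give Eve's states to~$\pI$. Multiply all weights by $2R$ and add an initial edge of weight $a+R$. From each state of $T$, add an edge of weight $-R$ to a sink with a loop of weight~$0$.

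If a play avoids the sink, then all its levels after the first lie in $a+R+2R\Z$. Its payoff is therefore at least $t+1$. If it moves to the sink when the original counter is $k$, its payoff is $f(a+2Rk)$, which is at most $t$ exactly when $k=0$. So $\pI$ wins if and only if Eve does.

For the memory bound, fix any $k\ge1$. Let $\pII$ choose a path of weight $a+iR$ to a common state, with $1\le i\le k$. Let $\pI$ then choose a path of weight $-jR$ to the sink, with $1\le j\le k$. He wins exactly when $j=i$, which requires memory~$k$.

If $f(a)$ is above both limits, put $t=f(a)-1$ and choose $R$ such that $f(c)\le t$ whenever $|c-a|\ge R$. Use the same two constructions with the players exchanged. The first now reduces from the complement of Hunter's problem, and \EXPSPACE{} is closed under complement.
\end{proof}

\subsection{Exponential-space algorithm}

Put $g=t_2f-t_1$. We can compute $R=O(|t|+1)$ such that, on each of the half-lines $c<-R$ and $c>R$, the cost $g$ is a polynomial and either $g\le0$ throughout or $g\ge1$ throughout. Let
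\[
\Omega=S\times\{-R,\dots,R\},\qquad N=|\Omega|,\qquad F=1+\max_{|c|\le R}|g(c)| .
\]
These numbers are at most exponential in the input length.

The difficult case is when both half-lines favour the same player. We show that he wins exactly when he can keep a suitable running sum of costs below an exponential bound. That sum can then be stored in the control state of a one-counter game.

\paragraph{Budgets.}
Let $L\ge1$, and let $\gamma\colon\Z\to\Z$ satisfy $\gamma\le L$ everywhere and $\gamma(c)\le0$ for $|c|>R$. For a configuration $u=(s,c)$, write $\gamma(u)=\gamma(c)$. Call one of the two players the \emph{keeper}. His \emph{budget} $\beta(u)$ is the least $b\in\N$ such that, from $u$, he can ensure $\sum_{i<k}\gamma(c_i)\le b$ for all~$k$. It is $\infty$ if there is no such~$b$.

\begin{lemma}\label{lem:budget}
Every finite budget is at most $NL$. If $\beta(u)=\infty$, then the keeper's opponent has a strategy from $u$ that keeps all plays in one finite set of configurations and ensures $\AEinf_\gamma>0$.
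\end{lemma}

\begin{proof}
Consider the maps from configurations to $\N\cup\{\infty\}$ that satisfy
\begin{equation}\label{eq:budget}
\beta(u)\ge\gamma(u)+\beta(u')
\end{equation}
for some successor $u'$ of each configuration $u$ of the keeper, and for every successor $u'$ of each other configuration~$u$. The budget is such a map, as one sees by considering the first move. It is the least one, because following~\eqref{eq:budget} keeps all partial sums below the initial value of the map.

Among the $N+1$ intervals $(jL,(j+1)L]$ with $0\le j\le N$, one contains no budget of a configuration in~$\Omega$. Call it $(a,a+L]$, so that $a\le NL$. Decrease by one every finite budget larger than~$a$. An inequality~\eqref{eq:budget} can break only if it was an equality with $\beta(u)>a\ge\beta(u')$. But then $\gamma(u)>0$, so $u\in\Omega$, and $\beta(u)\in(a,a+L]$. This is impossible. So the new map still satisfies~\eqref{eq:budget}, and by minimality nothing was decreased. This proves the first claim.

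Let $Y$ be the set of configurations with infinite budget. The keeper cannot leave $Y$, and his opponent can always stay in it. In the game restricted to $Y$, the keeper cannot keep all partial sums at most $0$ from any $u\in Y$. Otherwise he could do so in the full game until the opponent leaves $Y$, and then use a budget of at most $NL$; this would make $\beta(u)$ finite. Safety games are determined, so the opponent can force a positive partial sum while staying in~$Y$. By K\"onig's lemma, he does so within a number of steps that depends only on~$u$.

The first positive partial sum occurs just after a visit to~$\Omega$. The play is then at a successor of $\Omega$ that lies in $Y$, and the opponent starts a new round there. Since $\Omega$ has finitely many successors, the rounds have bounded length and visit finitely many configurations in all. Each round adds at least $1$ to the sum, so $\AEinf_\gamma>0$.
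\end{proof}

\begin{lemma}\label{lem:space}
Let $\gamma=g$, or let $\gamma=1-Mg$ for a positive integer $M$. Suppose that $\gamma$ satisfies the assumptions above, and that $L$ and $M$ are at most exponential. Then one can decide in exponential space whether $\beta(s,0)$ is finite.
\end{lemma}

\begin{proof}
Add to the game a reserve $r\in\{0,\dots,NL\}$, initially equal to $NL$. On leaving level $c$, the keeper loses if $r<\gamma(c)$. Otherwise $r$ becomes $\min(NL,\,r-\gamma(c))$. If he wins this safety game, then all partial sums are at most $NL$. Conversely, suppose that his budget is finite. By~\eqref{eq:budget} and Lem.~\ref{lem:budget}, he can maintain $r\ge\beta(u)$ at the current configuration $u$, and so he wins.

The update of $r$ depends only on $\max(\gamma(c),-NL)$. On each half-line, $\gamma$ is constant or tends to $-\infty$ at least linearly. So there is an exponential $R'\ge R$ such that this quantity is constant on $c\le-R'$ and on $c\ge R'$. Store in the control state the current state of $G$, the reserve $r$, and the level clipped to $[-R',R']$. Let a counter hold $\max(0,|c|-R')$, and execute each weight by unit steps, using zero tests. This is a one-counter safety game of exponential size, and Fact~\ref{fact:serre} applies.
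\end{proof}

\begin{theorem}\label{thm:overshoot}
Let $f$ be piecewise polynomial with an overshoot. Then every instance of $\AEf$ is won by one of the players, the problem is \EXPSPACE-complete, and the memory needed to win is unbounded.
\end{theorem}

\begin{proof}
The lower bounds are Lem.~\ref{lem:hard}. For the upper bound and determinacy, we distinguish three cases according to the signs of $g$ on the two half-lines.

\emph{Case 1: $g\le0$ on one half-line and $g\ge1$ on the other.}
By reflection, assume that $g\le0$ on the left. By Lem.~\ref{lem:balanced}, assume that the game is balanced. Then $\pI$ wins when $c<-R-nW$, and $\pII$ wins when $c>R+nW$. Lem.~\ref{lem:window} leaves a mean-payoff game with exponentially many states and weights of exponential magnitude. The pseudo-polynomial algorithm of~\cite{ZP96} solves it in exponential time.

\emph{Case 2: $g\le0$ on both half-lines.}
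Let $\pI$ be the keeper, with $\gamma=g$ and $L=F$. If his budget is finite, he ensures $\AEsup_g\le0$. Otherwise $\pII$ wins, by Lem.~\ref{lem:budget}. Lem.~\ref{lem:space} decides which is the case.

\emph{Case 3: $g\ge1$ on both half-lines.}
Put $M=N(F+1)+1$. Let $\pII$ be the keeper, with $\gamma=1-Mg$ and $L=1+MF$. If his budget is finite, he ensures $\AEinf_g\ge1/M$ and wins.

Suppose that his budget is infinite. By Lem.~\ref{lem:budget}, $\pI$ ensures $\AEinf_\gamma>0$ with a strategy that reaches only finitely many configurations. These configurations form a finite game, in which $\pII$ retains all his moves. By Fact~\ref{fact:mp}, $\pI$ has a strategy in this game that depends only on the current configuration, and under which every reachable cycle has a positive sum of~$\gamma$.

Consider a simple such cycle, with $\ell$ configurations and total $g$-cost~$A$. Positivity says that $MA<\ell$. At most $N$ of its configurations lie in $\Omega$, and each of the others costs at least $1$. Hence $A\ge\ell-N(F+1)$. If $A\ge1$, this gives
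\[
\ell\le A+N(F+1)\le MA,
\]
a contradiction. So every reachable simple cycle has $g$-cost at most $0$, and $\pI$ wins. Again, Lem.~\ref{lem:space} decides which is the case.
\end{proof}

Since $\PTIME\ne\EXPSPACE$, Thm.~\ref{thm:tame} and Thm.~\ref{thm:overshoot} show that three properties of a piecewise polynomial cost are equivalent: it does not overshoot, its games can be solved in polynomial time, and its games can be won with bounded memory.

\end{document}
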